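# A short proof of the duality between isotropic Markov semigroups and random walks on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendikov, Grigor'yan, Pittet and Woess attached an isotropic Markov semigroup to an ultra-metric measure space and a distance distribution. They proved that on the boundary of a tree these semigroups are, up to a linear time change, exactly those induced by transient random walks. We give a short, self-contained proof of this duality and of the Doob–Naïm formula behind it. A count of the crossings of one edge shows that the slopes of a harmonic function form a martingale transform of its boundary values. Pythagoras' theorem on the level sets of the Green kernel then gives the energy. We also include brief proofs of the basic theorems on the spectrum, the heat kernel and transience.

## 1. Introduction

Jump processes on ultra-metric spaces can be constructed by averaging over balls, or as traces at infinity of random walks on trees. This paper gives a simple proof of the theorem of Bendikov, Grigor'yan, Pittet and Woess [2] that the two constructions agree.

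Let $(X,d)$ be a separable metric space with
$$d(x,y)\le\max\{d(x,z),d(z,y)\},$$
whose closed balls $B_r(x)$ are compact. Two balls are then nested or disjoint, and the balls of a given radius partition $X$. Let $\mu$ be a Radon measure with full support. Let $\sigma:[0,\infty]\to[0,1]$ be strictly increasing and left-continuous, with $\sigma(0+)=0$ and $\sigma(\infty)=1$. The *isotropic semigroup* of [1], [2] is given by $P^0=\mathrm{id}$ and
$$P^tf=\int_0^\infty \mathrm Q_rf\,d\sigma^t(r),\qquad \mathrm Q_rf(x)=\frac1{\mu(B_r(x))}\int_{B_r(x)}f\,d\mu, \tag{1.1}$$
where $d\sigma^t$ assigns the mass $\sigma(r)^t$ to the interval $(0,r)$.

The second construction is due to Kigami [8]. A transient random walk on a tree $T$ extends functions on the boundary $\partial T$ harmonically to $T$. The energy of the extension is the Dirichlet form of the *boundary process*.

Among the results of [2], we take as the main theorem the duality [2, Theorems 7.1 and 7.5], together with the Doob–Naïm formula [2, Theorem 6.4] on which it rests. The duality says that the boundary process of a walk satisfying two natural conditions is isotropic. Conversely, every isotropic process on $\partial T$ comes from a unique walk after a unique linear time change.

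Kigami computed the boundary form by means of effective resistances. The proof in [2], which goes back to Woess [11], has three stages.

1. The Doob–Naïm formula is obtained from invariance under a change of root, a computation for pairs of branches with the Green kernels of subnetworks, and an approximation argument.
2. The ultra-metric is found by equating two jump kernels.
3. For the converse, candidate hitting probabilities are built recursively. They are shown to give a stochastic matrix, and are identified by the Riesz decomposition and the maximum principle.

The first stage can also be taken from the general theory of Doob [6] and Silverstein [9]. Recently Sun [10] proved an energy identity for test functions on non-compact spaces, under a scaling hypothesis. For a survey, see Woess [12].

Our proof replaces these stages by one identity, Lemma 3.1. It yields the diagonal expansion of the energy for all square integrable boundary values at once, so no approximation is needed to identify the domain. It also gives the walk of the converse statement in closed form. The Doob–Naïm formula becomes a consequence, and is not used for the duality.

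The theorems are not new, and several ingredients are known.

- The decomposition in Lemma 2.1 is standard; see [2], [8] and Bendikov and Krupski [3].
- For constant boundary values, Lemma 3.1 is the classical description of a current as an expected net number of crossings (Doyle and Snell [7]). In general it is a form of Cartier's formula [4] for the boundary distribution of a harmonic function.
- Dellacherie, Martínez and San Martín [5] represent harmonic functions on trees by martingale transforms.
- The recent preprint [13] on Sobolev extension operators also uses martingales, together with a time coordinate that turns a tree energy into an average of one-dimensional energies.
- The expansion in Theorem 3.3 is, in other notation, due to Kigami [8].

What we contribute is the short derivation.

In Section 2 we diagonalize the semigroup on a general space $X$ and deduce the heat kernel bounds and the transience criterion. This recovers [2, Theorems 2.2, 2.10, 2.14, 2.28, 2.29 and 3.8]. The saving there is modest, and only §2.1 is needed later. In Section 3 we compute the energy for an arbitrary transient nearest neighbour walk. In Section 4 we prove the duality. The moment estimates, the $L^p$-spectra, the $p$-adic analysis and the punctured boundaries of [2] are separate topics that we do not treat. We use no result of [2], and assume only elementary facts on Hilbert spaces, Markov chains and martingales.

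## 2. The heat semigroup and its Laplacian

### 2.1. The spectrum

Balls have positive radius, and functions are real-valued. Let $B$ be a ball of diameter $\rho(B)>0$. The equivalence relation $d(x,y)<\rho(B)$ has open classes in $B$. By compactness there are finitely many of them, there are at least two, and each is a ball. We call them the *children* of $B$.

Let $\mathcal H_B$ be the space of functions that vanish off $B$, are constant on each child, and have integral $0$. Let $\mathcal H_0$ be the space of constant functions in $L^2=L^2(X,\mu)$.

**Lemma 2.1.** *There is an orthogonal decomposition $L^2=\mathcal H_0\oplus\bigoplus_{\rho(B)>0}\mathcal H_B$.*

**Proof.** If two distinct balls meet, one lies in a child of the other. This gives orthogonality.

Let $f$ be orthogonal to every $\mathcal H_B$. Then its average over a ball equals its average over each child. A ball of radius $r$ is reached from any ball $B$ containing it by passing to a child finitely many times, because each intermediate ball is a union of some of the finitely many $r$-balls in $B$. Any two balls lie in a third. So $f$ has the same average over all balls, and is constant. ∎

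Define the *intrinsic ultra-metric* $d_*$ by
$$\sigma(d(x,y))=e^{-1/d_*(x,y)}.$$
A star will mark balls, diameters and averaging operators taken with respect to $d_*$.

**Theorem 2.2.** *The operators (1.1) form a strongly continuous symmetric Markov semigroup $P^t=e^{-t\mathcal L}$. The Laplacian $\mathcal L$ equals $0$ on $\mathcal H_0$ and $1/\rho_*(B)$ on $\mathcal H_B$. Its spectrum is pure point, and*
$$\operatorname{spec}\mathcal L=\overline{\{1/d_*(x,y):x\ne y\}}\cup\{0\}.$$

**Proof.** Each $\mathrm Q_r$ is a Markov operator and an orthoprojector, so $P^t$ is a symmetric Markov contraction. On $\mathcal H_B$, the operator $\mathrm Q_r$ is the identity for $r<\rho(B)$ and zero for $r\ge\rho(B)$. Hence $P^t$ acts there as the scalar $\sigma(\rho(B))^t=e^{-t/\rho_*(B)}$. By Lemma 2.1, $P^t=e^{-t\mathcal L}$ with $\mathcal L$ as stated.

The numbers $\rho_*(B)$ are exactly the non-zero values of $d_*$. Finally, $0$ is an eigenvalue if $X$ is compact, and a limit of eigenvalues otherwise. ∎

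Writing $\Delta_B$ for the orthoprojector onto $\mathcal H_B$, we see that the Dirichlet form of the semigroup is
$$\mathcal E(f)=\sum_B\frac{\|\Delta_Bf\|^2}{\rho_*(B)}. \tag{2.1}$$
Its domain consists of all $f\in L^2$ for which the sum is finite.

### 2.2. Heat kernel and transience

Put $V(x,s)=\mu(B^*_s(x))$ and $N(x,\tau)=1/V(x,1/\tau)$. The sign $\simeq$ means that the ratio of the two sides lies between positive constants.

**Theorem 2.3.** (a) *For $t>0$, the operator $P^t$ has the integral kernel*
$$p(t,x,y)=\int_{[d(x,y),\infty)}\frac{d\sigma^t(r)}{\mu(B_r(x))}=t\int_0^{1/d_*(x,y)}N(x,\tau)e^{-t\tau}\,d\tau. \tag{2.2}$$
*It is finite and continuous for $x\neq y$.*

(b) *Suppose that $N(x,2\tau)\le DN(x,\tau)$ for some $x$ and all $\tau>0$. Then for all $t>0$ and $y\in X$, with constants depending only on $D$,*
$$p(t,x,y)\simeq\frac tR\,N\Big(x,\frac1R\Big),\qquad R=t+d_*(x,y).$$

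(c) *The Green operator $\int_0^\infty P^t\,dt$ has the kernel $\int_{d_*(x,y)}^\infty ds/V(x,s)$. The semigroup is transient, meaning that this operator maps bounded compactly supported functions to bounded functions, if and only if $\int^\infty ds/V(x,s)<\infty$ for some (equivalently, all) $x$.*

(d) *Suppose that $1<c<c'\le V(x,cr)/V(x,r)\le c''$ for all $r>r_0$. Then the semigroup is transient, and the kernel in* (c) *is $\simeq r/V(x,r)$ for $r=d_*(x,y)>r_0$.*

**Proof.** (a) For $\tau>0$ put $r(\tau)=\max\{r:\sigma(r)\le e^{-\tau}\}$, so that $B^*_{1/\tau}(x)=B_{r(\tau)}(x)$. We have $r(\tau)<r$ exactly when $e^{-\tau}<\sigma(r)$. Hence $\tau\mapsto r(\tau)$ carries the measure $te^{-t\tau}d\tau$ to $d\sigma^t$, and
$$P^t=\int_0^\infty te^{-t\tau}\,\mathrm Q^*_{1/\tau}\,d\tau. \tag{2.3}$$
Tonelli's theorem in (1.1) and (2.3) gives (2.2). Off the diagonal, the last expression in (2.2) is finite, continuous in $t$, and locally independent of $(x,y)$.

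(b) Restricting the last integral in (2.2) to $[1/(2R),1/R]$ gives the lower bound, with constant $1/(2eD)$. On the whole range of integration we have $t\tau\ge R\tau-1$. Therefore
$$p(t,x,y)\le\frac{et}R\int_0^\infty N\Big(x,\frac sR\Big)e^{-s}ds\le\frac{eDt}{R}\,N\Big(x,\frac1R\Big)\int_0^\infty(1+s)^{\log_2D}e^{-s}ds.$$

(c) Integrating (2.3) gives $\int_0^\infty P^t\,dt=\int_0^\infty\mathrm Q_s^*\,ds$ on non-negative functions, and hence the kernel. If $f$ is the indicator of $B^*_r(x)$, then
$$\mathrm Q^*_sf\le\min\{1,V(x,r)/V(x,s)\},$$
with equality at $x$. Integration in $s$ gives the criterion.

(d) Split the integral in (c) at the points $c^kr$. The $k$-th piece is at most $(c-1)(c/c')^k\,r/V(x,r)$. The piece with $k=0$ is at least $(c-1)r/(c''V(x,r))$. ∎

## 3. Random walks on a tree and the energy of harmonic functions

### 3.1. Trees and random walks

Let $T$ be an infinite, locally finite tree with root $o$. Its boundary $\partial T$ is the set of infinite geodesic rays starting at $o$. We write $u\le v$ if $u$ lies on the geodesic from $o$ to $v$, and $v^-$ for the predecessor of $v\ne o$. Let $T_v=\{w:w\ge v\}$, and let $\partial T_v$ be the set of rays through $v$. The last common vertex of two distinct rays $x,y$ is $x\wedge y$.

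Let $(Z_n)$ be a nearest neighbour random walk, so that $p(u,v)>0$ exactly when $u\sim v$. On a tree there are unique weights $\mathsf m$ with $\mathsf m(o)=1$ for which $a(u,v)=\mathsf m(u)p(u,v)$ is symmetric. Put $a_v=a(v^-,v)$. In this way walks correspond bijectively to families of positive *conductances* $(a_v)_{v\ne o}$ with $\sum_{v^-=o}a_v=1$. The *energy* of $h:T\to\mathbb R$ is
$$\mathcal E_T(h)=\sum_{v\ne o}a_v\big(h(v)-h(v^-)\big)^2.$$

In this section we assume only that the walk is transient. Let $G(u,v)=\sum_np^{(n)}(u,v)$, and let $F(u,v)$ be the probability of reaching $v$ from $u$. Put
$$g(v)=G(v,o)=F(v,o)\,G(o,o).$$
Reversibility gives $G(o,u)=\mathsf m(u)g(u)$, whence
$$G(o,u)\,p(u,v)=g(u)\,a(u,v). \tag{3.1}$$

Almost surely each vertex is visited finitely often. The vertices $v$ for which the walk eventually stays in $T_v$ then form a ray $Z_\infty$. Let $\nu$ be its law under $\mathbb P_o$, and abbreviate $\nu(v)=\nu(\partial T_v)$.

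The *Poisson transform* of $f\in L^1(\nu)$ is $h_f(u)=\mathbb E_uf(Z_\infty)$. This expectation converges absolutely because $F(o,u)>0$. The *boundary form* is $f\mapsto\mathcal E_T(h_f)$, and its domain consists of all $f\in L^1(\nu)$ for which it is finite.

### 3.2. The crossings of an edge

**Lemma 3.1.** *Let $f\in L^1(\nu)$ and $h=h_f$. For every $v\ne o$,*
$$\int_{\partial T_v}f\,d\nu=a_v\big(g(v^-)h(v)-g(v)h(v^-)\big). \tag{3.2}$$
*In particular, taking $f=1$,*
$$\nu(v)=a_v\big(g(v^-)-g(v)\big). \tag{3.3}$$

**Proof.** Start the walk at $o$, and let $M(u,w)$ be the number of its steps from $u$ to $w$. The crossings of the edge $[v^-,v]$ alternate in direction, and the first one enters $T_v$. Hence
$$\mathbf 1_{\partial T_v}(Z_\infty)=M(v^-,v)-M(v,v^-).$$
Multiply by $f(Z_\infty)$ and take expectations. By the Markov property and (3.1),
$$\mathbb E_o\big[M(u,w)f(Z_\infty)\big]=\sum_np^{(n)}(o,u)\,p(u,w)\,h(w)=g(u)\,a(u,w)\,h(w).$$
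The same computation for $|f|$ shows absolute convergence. ∎

The next lemma records two standard facts.

**Lemma 3.2.** (a) *The function $g$ tends to $0$ along $\nu$-almost every ray.*

(b) *If $f\in L^1(\nu)$ and $\mathcal E_T(h_f)<\infty$, then $f\in L^2(\nu)$.*

**Proof.** (a) Under $\mathbb P_o$, the positive supermartingale $g(Z_n)$ has mean $\sum_{k\ge n}p^{(k)}(o,o)$, which tends to $0$. So $g(Z_n)\to0$ almost surely. The claim follows because the walk visits every vertex of the ray $Z_\infty$.

(b) The martingale $h_f(Z_n)=\mathbb E_o[f(Z_\infty)\mid Z_0,\dots,Z_n]$ converges almost surely to $f(Z_\infty)$. By (3.1) and $g\le g(o)$, the second moments of its increments sum to at most $2g(o)\mathcal E_T(h_f)$. So it is bounded in $L^2$. ∎

### 3.3. The energy of a Poisson transform

If $\nu(v)=0$, then Lemma 3.1 gives $g(v)=g(v^-)$ and $h_f(v)=h_f(v^-)$, so the edge $[v^-,v]$ carries no energy. For the rest of this section all vertices are taken in the subtree $\{v:\nu(v)>0\}$. It contains almost every ray, and $g$ decreases strictly along its rays by (3.3).

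Let $f_v$ be the $\nu$-average of $f$ over $\partial T_v$, and put
$$\Delta_uf=\sum_{v^-=u}(f_v-f_u)\mathbf 1_{\partial T_v}.$$
These functions are mutually orthogonal. Summed over one level of the tree, they give an increment of the martingale of averages of $f$. So for $f\in L^2(\nu)$, martingale convergence gives
$$\int_{\partial T_v}(f-f_v)^2\,d\nu=\sum_{u\ge v}\|\Delta_uf\|^2. \tag{3.4}$$

**Theorem 3.3.** *For every $f\in L^2(\nu)$, with the value $\infty$ allowed,*
$$\mathcal E_T(h_f)=\sum_u\frac{\|\Delta_uf\|^2}{g(u)}.$$

**Proof.** Let $h=h_f$, and consider its slopes with respect to $g$:
$$s_o=0,\qquad s_v=\frac{h(v)-h(v^-)}{g(v^-)-g(v)}\quad(v\ne o).$$
Dividing (3.2) by (3.3), we get
$$f_v=h(v)+g(v)s_v=h(v^-)+g(v^-)s_v.$$
The first equality also holds at $o$. Subtract the first expression for $f_{v^-}$ from the second expression for $f_v$. This gives
$$s_v-s_{v^-}=\frac{f_v-f_{v^-}}{g(v^-)}. \tag{3.5}$$

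Fix $r>0$. By Lemma 3.2(a), almost every ray has a first vertex at which $g\le r$. Summing (3.5) along the ray up to that vertex, we obtain
$$\sum_{v\ne o:\ g(v)\le r<g(v^-)}s_v\mathbf 1_{\partial T_v}=\sum_{u:\ g(u)>r}\frac{\Delta_uf}{g(u)}\qquad\nu\text{-almost everywhere.}$$
The sets $\partial T_v$ on the left are disjoint. The series on the right is orthogonal, and it converges in $L^2$ by (3.4), since $1/g(u)<1/r$. Taking squared norms,
$$\sum_{v\ne o:\ g(v)\le r<g(v^-)}\nu(v)\,s_v^2=\sum_{u:\ g(u)>r}\frac{\|\Delta_uf\|^2}{g(u)^2}.$$
All terms are non-negative, so we may integrate termwise over $r\in(0,\infty)$:
$$\sum_{v\ne o}\big(g(v^-)-g(v)\big)\,\nu(v)\,s_v^2=\sum_u\frac{\|\Delta_uf\|^2}{g(u)}.$$
By (3.3), the left hand side is $\mathcal E_T(h)$. ∎

### 3.4. The Doob–Naïm formula

For distinct rays $x,y$, the *Naïm kernel* is
$$\Theta(x,y)=\frac1{G(o,o)\,F(o,x\wedge y)\,F(x\wedge y,o)}.$$

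**Theorem 3.4.** *For every transient nearest neighbour walk and every $f\in L^1(\nu)$,*
$$\mathcal E_T(h_f)=\frac12\iint_{x\ne y}\big(f(x)-f(y)\big)^2\,\Theta(x,y)\,d\nu(x)\,d\nu(y).$$
*By polarization, the corresponding bilinear identity holds on the domain of the boundary form.*

**Proof.** Put $c_o=1/g(o)$, and $c_v=1/g(v)-1/g(v^-)>0$ for $v\ne o$. The quotient of (3.2) by (3.3) can be written as
$$c_vf_v=\frac{h_f(v)}{g(v)}-\frac{h_f(v^-)}{g(v^-)},\qquad\text{whence}\qquad\sum_{v\le w}c_vf_v=\frac{h_f(w)}{g(w)}.$$
Apply this to the function $\mathbf 1_{\partial T_w}/\nu(w)$. Its average over $\partial T_v$ is $1/\nu(v)$ for $v\le w$. Its Poisson transform $h$ satisfies $1=h(o)=F(o,w)h(w)$, since the walk must visit $w$ in order to end in $\partial T_w$. Thus
$$\sum_{v\le w}\frac{c_v}{\nu(v)}=\frac1{F(o,w)\,g(w)}.$$
Taking $w=x\wedge y$, we get, almost everywhere off the diagonal,
$$\Theta(x,y)=\sum_v\frac{c_v}{\nu(v)}\,\mathbf 1_{\partial T_v}(x)\,\mathbf 1_{\partial T_v}(y).$$

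Now let $f\in L^2(\nu)$. By Tonelli's theorem and (3.4), the right hand side of the asserted identity equals
$$\sum_vc_v\int_{\partial T_v}(f-f_v)^2\,d\nu=\sum_u\|\Delta_uf\|^2\sum_{v\le u}c_v=\sum_u\frac{\|\Delta_uf\|^2}{g(u)},$$
and Theorem 3.3 applies. If $f\notin L^2(\nu)$, then both sides are infinite, by Lemma 3.2(b) and because $\Theta\ge1/g(o)$. ∎

## 4. The duality of random walks and isotropic processes

From now on every vertex has at least two successors, as in [2]. An *ultra-metric element* is a function $\phi:T\to(0,\infty)$ that decreases strictly to $0$ along every ray. It defines an ultra-metric on $\partial T$ by $d_\phi(x,y)=\phi(x\wedge y)$ for $x\ne y$. The balls of $d_\phi$ are the compact sets $\partial T_u$. The ball $\partial T_u$ has diameter $\phi(u)$, and its children are the sets $\partial T_v$ with $v^-=u$.

Let $\mu$ be a probability measure on $\partial T$ with full support. The *standard $(\phi,\mu)$-process* is the isotropic process associated with $d_\phi$, $\mu$ and $\sigma(r)=e^{-1/r}$. Here $d_*=d_\phi$, so by (2.1) its Dirichlet form is
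$$\mathcal E_{\phi,\mu}(f)=\sum_u\frac{\|\Delta_uf\|^2}{\phi(u)}, \tag{4.1}$$
where averages and norms refer to $\mu$. Replacing $\phi$ by $C\phi$ is the time change $t\mapsto t/C$. By Theorem 2.2, the process with any other $\sigma$ is the standard process of the element $-1/\log\sigma(\phi)$. It is therefore enough to consider standard processes.

The standing assumptions on the walk in [2, Section 7] are
$$F(v,v^-)<1\ \text{ for all }v\ne o,\qquad G(v,o)\to0\ \text{ as }v\to\infty. \tag{4.2}$$

### 4.1. From the random walk to the isotropic process

**Theorem 4.1.** *Let a transient nearest neighbour walk satisfy (4.2). Then $g=G(\cdot,o)$ is an ultra-metric element and $\nu$ has full support. The boundary form coincides with $\mathcal E_{g,\nu}$, domains included. Thus the boundary process is the standard $(g,\nu)$-process.*

**Proof.** Every path from $v$ to $o$ passes through $v^-$, so $g(v)=F(v,v^-)g(v^-)$. By (4.2), $g$ is an ultra-metric element. By (3.3), $\nu(v)>0$ for all $v$. The domain of the boundary form lies in $L^2(\nu)$ by Lemma 3.2(b), and there Theorem 3.3 identifies the form with (4.1). ∎

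### 4.2. From the isotropic process to the random walk

**Theorem 4.2.** *Let $\phi$ be an ultra-metric element and $\mu$ a probability measure on $\partial T$ with full support. There is exactly one pair, consisting of a constant $C>0$ and a transient nearest neighbour walk, such that $\nu=\mu$ and the boundary process is the standard $(C\phi,\mu)$-process. This walk satisfies (4.2), and the pair is given by*
$$a_v=\frac{\mu(\partial T_v)}{C\big(\phi(v^-)-\phi(v)\big)},\qquad C=\sum_{v^-=o}\frac{\mu(\partial T_v)}{\phi(o)-\phi(v)}. \tag{4.3}$$

**Proof.** *Uniqueness.* Given such a pair, evaluate both Dirichlet forms on a non-zero function in $\mathcal H_{\partial T_u}$. Theorem 3.3 and (4.1) give $g(u)=C\phi(u)$ for every $u$. Then (3.3) gives the formula for $a_v$, and the normalization $\sum_{v^-=o}a_v=1$ gives the formula for $C$.

*Existence.* Define $C$ and the walk by (4.3), and put $\psi=C\phi$. For $u\ne o$,
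$$\sum_{w\sim u}a(u,w)\big(\psi(u)-\psi(w)\big)=\sum_{v^-=u}\mu(\partial T_v)-\mu(\partial T_u)=0.$$
For $u=o$ the sum on the left equals $1$. As $\mathsf m(o)=1$, this says that $\psi(u)=\mathbf 1_{\{o\}}(u)+\mathbb E_u\psi(Z_1)$ for all $u$. Iterating,
$$\psi(u)=\sum_{k<n}p^{(k)}(u,o)+\mathbb E_u\psi(Z_n).$$
Hence $G(u,o)\le\psi(u)$, and the walk is transient.

Each non-empty set $\{\psi>\varepsilon\}$ is a locally finite subtree without rays, so it is finite. Thus $\psi$ vanishes at infinity, and $\mathbb E_u\psi(Z_n)\to0$ by bounded convergence. We conclude that $g=\psi=C\phi$.

Now (3.3) gives $\nu(\partial T_v)=\mu(\partial T_v)$ for all $v$, so $\nu=\mu$. Also $F(v,v^-)=\phi(v)/\phi(v^-)<1$, so (4.2) holds. Theorem 4.1 completes the proof. ∎

We claim no novelty for (4.3), which is Ohm's law for the potential $C\phi$ and the current $\mu$. Conductances of the same form are used in [10].

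**Example 4.3.** On the tree of balls of $\mathbb Z_p$, take the Haar measure $\mu(\partial T_v)=p^{-|v|}$ and $\phi(v)=p^{-\alpha(|v|+1)}$, where $\alpha>0$ and $|v|$ is the distance from the root. By (4.3), $C=p^\alpha/(1-p^{-\alpha})$, and $a_v$ is proportional to $p^{(\alpha-1)|v|}$. So from any $v\ne o$ the walk steps towards the root with probability $1/(1+p^\alpha)$. This is the walk that [2, Section 8] associates with the $p$-adic fractional derivative of order $\alpha$.
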